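\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention*}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Int}{int}

\title[Topologically non-flat surface bundles]{Topologically non-flat surface bundles over three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
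For every $g\geq 3$ we construct a genus $g$ surface bundle over a closed $3$-manifold which has no flat structure, even with holonomy by homeomorphisms. The obstruction is a sharp Milnor--Wood inequality for centralizers: if a genus $h$ surface group acts on the closed annulus and commutes with a homeomorphism having a periodic point of rotation number $p/q$, then its Euler number is at most $(2h-2)/q$ in absolute value.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g\geq 2$. An $S_g$-bundle over a manifold $M$ is determined by its monodromy, a homomorphism from $\pi_1(M)$ to the mapping class group \cite{EE,Ham}. The bundle is \emph{topologically flat} if the monodromy lifts to $\Homeo(S_g)$, and \emph{smoothly flat} if it lifts to the diffeomorphism group. Deciding which bundles are flat is the Nielsen realization problem for infinite groups; see \cite{MT} for a survey.

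Morita \cite{Mor} used characteristic classes to find bundles over $6$-manifolds which are not smoothly flat. Later obstructions, due to Franks--Handel \cite{FH} and Bestvina--Church--Souto \cite{BCS}, use the derivative at a fixed point. Neither method is available for homeomorphisms. Indeed, by a theorem of Thurston \cite{Thu}, no characteristic class can obstruct topological flatness. Nevertheless Markovic \cite{Mar} and Markovic--\v{S}ari\'c \cite{MS} proved that $\Mod(S_g)$ does not lift to $\Homeo(S_g)$; see also \cite{LeC,CS}. Since $\Mod(S_g)$ is the fundamental group of a closed $4$-manifold, there are bundles over $4$-manifolds which are not topologically flat. Every bundle over the circle is flat, and so one is led to ask:

\begin{question}\label{q:main}
What is the least dimension of a closed manifold over which some surface bundle is not topologically flat?
\end{question}

Whether the answer is two is a well-known open problem \cite{KM,BCS,MT}, which we do not settle. We show that the answer is at most three.

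\begin{theorem}\label{thm:main}
Let $g\geq 3$, and let $N$ be the closed non-orientable surface with $\chi(N)=2-g$.
\begin{enumerate}[(a)]
\item There is an oriented $S_g$-bundle over $N\times S^1$ which is not topologically flat.
\item There is an $S_g$-bundle over a closed orientable $3$-manifold, with monodromy in the extended mapping class group, which is not topologically flat.
\end{enumerate}
\end{theorem}

\noindent The bundles are explicit. Over $N$ the monodromy pushes the two feet of a handle around a surface of genus $g-1$, and over the circle it is a Dehn twist about the handle. In particular, the theorem of Markovic and \v{S}ari\'c is witnessed by a very small subgroup:

\begin{corollary}\label{cor:subgroup}
For $g\geq 3$ the group $\Mod(S_g)$ has a subgroup isomorphic to $\pi_1(N)\times\Z$ which does not lift to $\Homeo(S_g)$.
\end{corollary}

\subsection*{Outline of proof}
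A group of homeomorphisms preserving the isotopy class of a curve $\sigma$ acts on the closed annulus $A$ which compactifies the cover associated to $\sigma$. A surface group acting on $A$ has an Euler number $e$, and here $e$ depends only on the mapping classes. We arrange that $|e|$ has the largest value allowed by the inequality of Milnor and Wood \cite{Mil,Wood}, and then show that a commuting Dehn twist halves the allowed value.

This strategy is modelled on \cite{BCS}, where the factor of two comes from the linear action on a tangent plane. Realizations of Dehn twists have been studied through rotation numbers in annuli in \cite{Mar,MS,CM}. What we add is a replacement for the tangent plane that needs no regularity and no invariant measure.

\subsection*{An inequality for centralizers}
Write $\Homeo_0(A)$ for the group of homeomorphisms of $A$ isotopic to the identity, and $T$ for the generating deck transformation of the universal cover $\wt A$.

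\begin{theorem}\label{thm:MW}
Let $\Gamma$ be the fundamental group of a closed oriented surface of genus $h\geq1$, and let $\Gamma\to\Homeo_0(A)$ be an action with Euler number $e$. Let $z\in\Homeo_0(A)$ commute with this action. Suppose that a lift $\tilde z$ satisfies $\tilde z^q(x)=T^p(x)$ for some $x\in\wt A$ and coprime integers $p$ and $q\geq1$. Then
\[ q\,|e|\leq 2h-2. \]
\end{theorem}

\noindent If $z$ is a rotation of order $q$, this is the classical inequality for the quotient annulus. The theorem says that one periodic orbit suffices. The bound is sharp, and the periodic orbit cannot be dispensed with; see Section~\ref{sec:noperiodic}.

\subsection*{Ordering arcs}
The fixed points of $\tilde z^qT^{-p}$ project to a compact set $X\subset A$ which is invariant under $\Gamma$, and about which nothing else is known. Calegari \cite{Cal04} observed that compact invariant sets in the plane give rise to circular orders. We need to compute the rotation number of $z$ in such an order.

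For this we borrow an idea from the work of Bowden--Hensel--Webb \cite{BHW} on the fine curve graph: we compare actual arcs by puncturing the surface at a finite set $P$ which depends on the arcs. We take $P\subset X$, so that Nielsen--Thurston theory applies to $z^q$. Either the rotation number is $p/q$, as hoped, or $z^q$ is pseudo-Anosov relative to some $P$. The difficulty in the second case is that $\Gamma$ need not preserve any finite set. We show that it still permutes finitely many Nielsen classes of fixed points, and this forces $e=0$.

\subsection*{Forcing a periodic point}
A homeomorphism isotopic to a Dehn twist may simply carry points from one side of the twisting annulus to the other, so that it has no periodic point there. We exclude this by putting into the group an element which reverses $\sigma$. An index computation then produces a periodic point of rotation number $1/2$.

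\subsection*{Further directions}
The element reversing $\sigma$ is the reason that the base in Theorem~\ref{thm:main}(a), and the bundle in Theorem~\ref{thm:main}(b), are non-orientable. We do not know an example in which both are orientable, or one with fibre genus two. Our method uses an infinite normal cyclic subgroup of $\pi_1(M)$, and therefore says nothing about bundles over hyperbolic surfaces.

\section{Background}

\begin{convention*}
We put $A=\R/\Z\times[0,1]$, $\wt A=\R\times[0,1]$ and $T(x,y)=(x+1,y)$. The boundary circles of $A$ are $\partial_0$ and $\partial_1$, and their preimages are the \emph{bottom} and \emph{top} lines. The preimage of $Y\subset A$ is denoted by $\wt Y$.
\end{convention*}

\subsection{Translation numbers}\label{sec:translation}
Let a group $G$ act on a nonempty set $L$, preserving a total preorder. A central element $w\in G$ is \emph{cofinal} if for all $\alpha,\beta\in L$ there is $n>0$ with $\beta<w^n\alpha$. Given such an element and a point $\alpha\in L$, define $n(a)\in\Z$ for $a\in G$ by
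\[ w^{n(a)}\alpha\leq a\alpha<w^{n(a)+1}\alpha. \]
Then $n(ab)-n(a)-n(b)\in\{0,1\}$, so $n+\frac12$ is a quasi-morphism of defect at most $\frac12$. Its homogenization $\rot_w$ is the \emph{translation number}, and does not depend on $\alpha$.

Homogenizing at most doubles the defect, so $\rot_w$ has defect at most $1$. It follows that $|\rot_w|\leq 2h-1$ on any product of $h$ commutators. Moreover $\rot_w$ is invariant under conjugation and additive on commuting elements. See \cite[Chapter~2]{Cal09} for these facts. From the definition we also have
\begin{equation}\label{eq:zero}
\rot_w(a)=0 \iff w^{-1}\alpha<a^n\alpha<w\alpha \ \text{ for all } n\in\Z.
\end{equation}
This holds in particular if $a$ fixes some element of $L$. We abbreviate $\rot_T$ to $\rot$.

\subsection{Euler numbers}
Let $\Gamma$ and $z$ be as in Theorem~\ref{thm:MW}. If $\tilde a_i,\tilde b_i$ are lifts to $\wt A$ of standard generators of $\Gamma$, the \emph{Euler number} is defined by
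\[ \prod_{i=1}^h[\tilde a_i,\tilde b_i]=T^e. \]
It vanishes if the action lifts to $\wt A$, and it is multiplied by $m$ on passing to a subgroup of index $m$.

Let $G$ be the group generated by all lifts of $z$ and of elements of $\Gamma$. Then $T$ is central in $G$. So is $\tilde z$, since a conjugate of $\tilde z$ in $G$ is a lift of $z$ with the same translation number on the bottom line.

\begin{lemma}\label{lem:MW}
Suppose that $G$ acts on a totally preordered set, that $T$ is cofinal, and that $\rot(\tilde z^qT^{-p})=0$. Then $q|e|\leq 2h-2$.
\end{lemma}

\begin{proof}
Choose integers with $up+vq=1$ and put $w=\tilde z^uT^v$. Then $w$ is central and $\rot(w)=1/q$. Hence $w$ is cofinal and $\rot_w=q\cdot\rot$. As $T^e$ is a product of $h$ commutators, we get $q|e|\leq 2h-1$. The same argument for a subgroup of index $m$ gives $qm|e|\leq m(2h-2)+1$. Now let $m\to\infty$.
\end{proof}

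\subsection{Punctured annuli and pseudo-Anosovs}\label{sec:pA}
For a nonempty finite set $P\subset\Int A$, the surface $S_P=\Int A-P$ is a sphere with $|P|+2$ punctures. If $F\in\Homeo_0(A)$ fixes $P$ pointwise, it defines a pure mapping class of $S_P$. When this class is pseudo-Anosov we say that $F$ is \emph{pseudo-Anosov relative to $P$}. We use two standard facts \cite{FM,FLP}.

\begin{enumerate}[(i)]
\item A pure mapping class of a punctured sphere preserves each piece of its Nielsen--Thurston decomposition, and on each piece it is either trivial or pseudo-Anosov. Indeed, disjoint curves inducing the same partition of the punctures are isotopic, and pure mapping class groups of punctured spheres are torsion-free.
\item A pseudo-Anosov class fixes no isotopy class of essential non-peripheral simple closed curves, and no proper homotopy class of essential paths between punctures. The paths need not be embedded: the length of such a class in the singular flat metric is positive, and is unbounded under iteration.
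\end{enumerate}

\section{Pseudo-Anosov sets of fixed points}\label{sec:nielsen}

In this section and the next we keep the hypotheses of Theorem~\ref{thm:MW}, and write
\[ F=z^q,\qquad f=\tilde z^qT^{-p},\qquad \wt X=\Fix(f). \]
The set $\wt X$ is closed, nonempty and $G$-invariant. It is the preimage of a compact set $X\subset A$ which is preserved by $\Gamma$ and $z$, and fixed pointwise by $F$. If $X$ meets $\partial A$, then Theorem~\ref{thm:MW} follows by applying Lemma~\ref{lem:MW} to a boundary line. \emph{We therefore assume that $X\subset\Int A$.}

\begin{proposition}\label{prop:pA}
If $F$ is pseudo-Anosov relative to some finite subset of $X$, then $e=0$.
\end{proposition}

Let $n$ be the cardinality of such a subset. Let $\mathcal P\subset X^n$ be the set of all tuples of distinct points relative to which $F$ is pseudo-Anosov. Since $\Gamma$ commutes with $F$, it acts on $\mathcal P$.

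We first record how $F$ looks from nearby tuples. Given a tuple $P=(x_1,\dots,x_n)$ of distinct points of $X$, choose closed disks $B_i\subset E_i\subset D_i\subset\Int A$ such that the $D_i$ are pairwise disjoint and
\[ x_i\in\Int B_i,\qquad B_i\cup F^{-1}(B_i)\subset\Int E_i,\qquad E_i\cup F(E_i)\subset D_i. \]
Call $P'=(x_1',\dots,x_n')\in X^n$ \emph{close to $P$} if $x_i'\in\Int B_i$ for all $i$.

\begin{lemma}\label{lem:close}
Let $P'$ be close to $P$, and let $u$ be a homeomorphism supported in $\bigcup B_i$ with $u(x_i)=x_i'$. Then $u^{-1}Fu$ is isotopic to $F$ relative to $P$ and to the complement of $\bigcup\Int E_i$. In particular $P\in\mathcal P$ if and only if $P'\in\mathcal P$.
\end{lemma}

\begin{proof}
The homeomorphism $F^{-1}u^{-1}Fu$ is supported in $\bigcup\Int E_i$. It fixes each $x_i$, because $F$ fixes both $x_i$ and $x_i'$. Apply the Alexander trick in each $E_i$, coning from $x_i$.
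\end{proof}

\begin{lemma}\label{lem:compact}
The set $\mathcal P$ is compact.
\end{lemma}

\begin{proof}
Suppose that tuples $P_m\in\mathcal P$ converge in $X^n$. By Lemma~\ref{lem:close} it is enough to show that the entries of the limit are distinct.

Assume that at least two of them equal $x$. Choose a closed disk $D\subset\Int A$ around $x$ containing no other point of the limit, and a closed disk $E$ around $x$ with $E\cup F(E)\subset\Int D$. Choose a third closed disk $E'\subset\Int E\cap\Int F(E)$ around $x$. For large $m$ all points of $P_m\cap D$ lie in $E'$. The curves $\partial E$ and $F(\partial E)$ are both essential in the annulus $D-E'$, and so they are isotopic in $S_{P_m}$. But $\partial E$ has at least two punctures on each side. This contradicts $P_m\in\mathcal P$.
\end{proof}

Let $\wt{\mathcal P}$ be the space of pairs $\xi=(P,\tilde x)$, where $P\in\mathcal P$ and $\tilde x$ is a lift of the first entry of $P$. It is an infinite cyclic cover of $\mathcal P$ with deck group $\langle T\rangle$, and $G$ acts on it. To each $\xi$ we attach the set of fixed points that can be collapsed to the puncture $\tilde x$ in the sense of Nielsen theory (compare \cite{Boy}).

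\begin{definition}
A path $c\colon[0,1]\to\wt A$ is \emph{admissible} for $\xi=(P,\tilde x)$ if $c(0)=\tilde x$ and $c((0,1])$ misses $\wt P$. The set $\mathcal N(\xi)\subset\wt X$ consists of $\tilde x$, together with all $y\in\wt X$ for which some admissible path $c$ ending at $y$ is homotopic to $f\circ c$ through admissible paths ending at $y$.
\end{definition}

Since $f$ is central, we have $\mathcal N(a\xi)=a\mathcal N(\xi)$ for $a\in G$. The next lemma is the heart of the argument. It asserts that the sets are equal, not merely close.

\begin{lemma}\label{lem:constant}
The function $\xi\mapsto\mathcal N(\xi)$ is locally constant on $\wt{\mathcal P}$.
\end{lemma}

\begin{proof}
Fix $\xi=(P,\tilde x)$ and disks as above. Let $E$ be the component of $\wt E_1$ containing $\tilde x$, and let $\xi'=(P',\tilde x')$, where $P'$ is close to $P$ and $\tilde x'\in E$. We show that whether a point $y\in\wt X$ belongs to $\mathcal N(\xi')$ is independent of such $\xi'$.

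We use the following observation twice. Suppose that two paths in a disk run from an interior point $v$ to another point, and do not return to $v$. Then they are homotopic through such paths. To see this, lift them to logarithmic coordinates centred at $v$ so that their terminal points agree, and interpolate linearly. Note also that $f$ maps each component of $\wt E_i$ into the component of $\wt D_i$ containing it, and that the latter contains exactly one point of $\wt{P'}$.

\smallskip
\emph{If $y\in E$, then $y\in\mathcal N(\xi')$.} This holds by definition if $y=\tilde x'$. Otherwise apply the observation to an admissible path $c$ in $E$ ending at $y$, and to $f\circ c$.

\smallskip
\emph{If $y$ lies in another component $E'$ of $\bigcup\wt E_i$, then $y\notin\mathcal N(\xi')$.} Let $v\neq\tilde x'$ be the point of $\wt{P'}$ in $E'$. The claim holds by definition if $y=v$. Otherwise, suppose that $y\in\mathcal N(\xi')$, as witnessed by a path $c$. Extend $c$ by an arc in $E'$ from $y$ to $v$. By the observation, the extended path is homotopic to its image under $f$, through paths from $\tilde x'$ to $v$ whose interiors miss $\wt{P'}$. Its projection therefore defines an $F$-invariant proper homotopy class of paths between punctures of $S_{P'}$. This class is essential because $v\neq\tilde x'$, contradicting fact (ii) of Section~\ref{sec:pA}.

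\smallskip
\emph{If $y\notin\bigcup\wt E_i$, then $y\in\mathcal N(\xi')$ if and only if $y\in\mathcal N(\xi)$.} Take $u$ as in Lemma~\ref{lem:close}, and let $\tilde u$ be its lift supported in $\bigcup\wt B_i$. It fixes $y$, and it identifies paths and homotopies admissible for $\xi$ with those admissible for $\xi'$. So $y\in\mathcal N(\xi')$ exactly when some path $c$ to $y$, admissible for $\xi$, is admissibly homotopic to $\tilde u^{-1}f\tilde u\circ c$. The isotopy of Lemma~\ref{lem:close} lifts to an isotopy from $\tilde u^{-1}f\tilde u$ to $f$ which fixes $\wt P$ and $y$. Hence $\tilde u^{-1}f\tilde u\circ c$ is admissibly homotopic to $f\circ c$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pA}]
Consider the collection of all the sets $\mathcal N(\xi)$. By Lemmas~\ref{lem:compact} and~\ref{lem:constant}, it consists of finitely many $\langle T\rangle$-orbits. Moreover $\langle T\rangle$ acts freely on it, since $\mathcal N(P,\tilde x)$ contains $\tilde x$ and no other point of $\wt P$.

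The group $\Gamma$ permutes these finitely many orbits. So a finite index subgroup $\Gamma'$ preserves the orbit of one set $\mathcal N(\xi)$, and each element of $\Gamma'$ has exactly one lift preserving $\mathcal N(\xi)$. These lifts define an action of $\Gamma'$ on $\wt A$. Thus the Euler number of $\Gamma'$ vanishes, and so does $e$.
\end{proof}

\section{Ordering arcs}\label{sec:order}

We now construct the ordered set required by Lemma~\ref{lem:MW}.

\subsection{Finitely many punctures}
Let $P\subset\Int A$ be finite and nonempty. Let $\widehat A_P$ be the universal cover of $\wt A-\wt P$, and fix a boundary line $B$ of $\widehat A_P$ which projects homeomorphically to the bottom line. Let $L_P$ be the set of all other boundary lines of $\widehat A_P$. It is totally ordered from left to right as seen from $B$. Explicitly, two distinct lines can be joined to $B$ by disjoint arcs, and the lines are ordered in the same way as the endpoints of these arcs on $B$.

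If $\tilde a$ is a lift of $a\in\Homeo_0(A)$, then $\tilde a$ lifts uniquely to a homeomorphism $\widehat A_P\to\widehat A_{aP}$ matching the chosen boundary lines. This gives an order isomorphism $L_P\to L_{aP}$, which is unchanged by isotopies of $a$ relative to $P$. The map $T$ acts on $\widehat A_P$ as a deck transformation translating $B$, and so it is cofinal on $L_P$.

\begin{lemma}\label{lem:dichotomy}
Let $P\subset X$ be finite and nonempty. Then either $F$ is pseudo-Anosov relative to a subset of $P$, or $f$ fixes an element of $L_P$.
\end{lemma}

\begin{proof}
Let $Y$ be the piece of the Nielsen--Thurston decomposition of $F$ on $S_P$ which contains the puncture corresponding to $\partial_0$. It has at least three ends. One of them is $\partial_0$, and one is either $\partial_1$ or a curve cutting off $\partial_1$. Each remaining end is either a point of $P$, or a curve bounding a disk in $A$ which meets $P$.

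Suppose that $F$ is pseudo-Anosov on $Y$. Choose one point of $P$ for each remaining end, and call the resulting set $P'$. Then $S_{P'}$ is obtained by capping off the boundary curves of $Y$ with once-punctured disks. Hence $F$ is pseudo-Anosov relative to $P'$.

Otherwise $F$ is trivial on $Y$. Regard $Y$ as a subsurface of $A$ containing $\partial_0$. Then $F$ is isotopic relative to $P$, by an isotopy which may move $\partial A$, to a map which is the identity on $Y$. Lifting the isotopy deforms $f$ to a map $f'$ which still fixes $\wt P$ pointwise.

Choose an arc $\beta\subset Y$ with both endpoints on $\partial_0$ which cuts off from $A$ a disk $D$ containing one of the remaining ends. Each component of $\wt D$ meets $\wt P$, and is therefore preserved by $f'$. It follows that $f'$ fixes every lift of $\beta$ to $\wt A$ pointwise. Now lift $\beta$ to an arc in $\widehat A_P$ starting on $B$. Since $D$ meets $P$, this arc ends on a boundary line other than $B$. That line is fixed by $f'$, and hence by $f$.
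\end{proof}

\subsection{Passing to the whole fixed set}
Suppose that $X$ does not separate $\partial_0$ from $\partial_1$. Let $\mathcal A$ be the set of lifts to $\wt A$ of properly embedded arcs in $A-X$ running from $\partial_0$ to $\partial_1$. These are actual arcs, not isotopy classes, and $G$ acts on $\mathcal A$. For $\alpha\in\mathcal A$ and a nonempty finite set $P\subset X$, the lift of $\alpha$ to $\widehat A_P$ starting on $B$ ends on a line $[\alpha]_P\in L_P$.

\begin{lemma}\label{lem:stable}
For any $\alpha,\beta\in\mathcal A$ there is a finite set $P_0\subset X$ with the following property. For each $j\in\Z$, the order relation between $[T^j\alpha]_P$ and $[\beta]_P$ is the same for all finite sets $P$ with $P_0\subset P\subset X$.
\end{lemma}

\begin{proof}
Let $C$ be the union of $\partial A$ and the projections of $\alpha$ and $\beta$. It is compact and connected, so the components of $A-C$ are open disks. Finitely many of them meet $X$, each in a compact set. We can therefore find disjoint closed disks $D_1,\dots,D_m\subset A-C$, each meeting $X$, whose interiors cover $X$. Let $P_0$ consist of one point of $X$ from each disk.

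For $P_0\subset P\subset X$, the subsurface $W=A-\bigcup\Int D_i$ is $\pi_1$-injective in $A-P$. Thus the universal cover of $W$ embeds in $\widehat A_P$ as a subsurface containing $B$, the lifts of $T^j\alpha$ and $\beta$, and the lines on which they end. The order of these lines can be read off in this subsurface, which does not depend on $P$.
\end{proof}

Declare that $\alpha\leq\beta$ if $[\alpha]_P\leq[\beta]_P$ for all sufficiently large finite $P\subset X$. By Lemma~\ref{lem:stable} this is a total preorder on $\mathcal A$ for which $T$ is cofinal. It is invariant under $G$, because $\Gamma$ and $z$ permute the finite subsets of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
We may assume that $e\neq0$. By Lemma~\ref{lem:MW}, it suffices to find an ordered $G$-set on which $T$ is cofinal and $\rot(f)=0$.

\smallskip
\emph{Case 1: $X$ does not separate $\partial_0$ from $\partial_1$.} By Proposition~\ref{prop:pA} and Lemma~\ref{lem:dichotomy}, the map $f$ fixes an element of $L_P$ for every nonempty finite $P\subset X$. Fix $\alpha\in\mathcal A$. By \eqref{eq:zero} we have
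\[ [T^{-1}\alpha]_P<[f^n\alpha]_P<[T\alpha]_P \]
for all $n$ and all $P$. Hence $T^{-1}\alpha<f^n\alpha<T\alpha$ in $\mathcal A$ for all $n$, and so $\rot(f)=0$ on $\mathcal A$.

\smallskip
\emph{Case 2: $X$ separates $\partial_0$ from $\partial_1$.} Let $U$ be the component of $A-X$ containing $\partial_0$, and let $K$ be the component of $A-U$ containing $\partial_1$. Then $V=A-K$ is a connected open set with connected complement, that is, a half-open annulus containing $\partial_0$. It is invariant under $\Gamma$ and $z$, and its frontier lies in $X$.

Adding the circle of prime ends compactifies $V$ to a closed annulus, to which $\Gamma$ and $z$ extend \cite{Mat}. So $G$ acts on the line $L$ of prime ends of $\wt V$, and $T$ is cofinal. Choose $\eta\in L$ represented by an arc in $\wt V$ landing at a frontier point $x$. Since $f$ fixes $x$, all the prime ends $f^n\eta$ are represented by arcs landing at $x$.

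If $\rot(f)\neq0$ on $L$, then for some $n\in\Z$ we have
\[ \eta<T\eta<f^n\eta<Tf^n\eta. \]
These four prime ends land at $x$, $Tx$, $x$ and $Tx$ respectively. Join the first to the third, and the second to the fourth, by arcs in $\wt V$ which cross exactly once. Adding $x$ and $Tx$, we obtain two simple closed curves in the plane which meet in a single point and cross there. This is impossible, so $\rot(f)=0$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{A periodic point from symmetry}
Consider the involutions $r_+(x,y)=(-x,1-y)$ and $r_-(x,y)=(-x,y)$ of $\wt A$. Every homeomorphism of $A$ which reverses the homotopy class of the core circle is isotopic to the map induced by $r_+$ or by $r_-$, according as it preserves or reverses orientation. The index in the next proof goes back to Birkhoff \cite{Bir}.

\begin{lemma}\label{lem:periodic}
Let $z\in\Homeo_0(A)$ have a lift $\tilde z$ with translation numbers $0$ and $k\neq0$ on the bottom and top lines. Let $s$ be a homeomorphism of $A$ reversing the core circle. Assume that $szs^{-1}=z$ if $s$ preserves orientation, and that $szs^{-1}=z^{-1}$ otherwise. Then $f=\tilde z^2T^{-k}$ has a fixed point.
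\end{lemma}

\begin{proof}
The translation numbers of $f$ on the bottom and top lines are $-k$ and $k$. Let $\tilde s$ be a lift of $s$. If $s$ preserves orientation, then $\tilde s$ exchanges the two lines and reverses their direction. So $\tilde sf\tilde s^{-1}$ is a lift of $z^2$ with translation number $-k$ on the bottom line, and it equals $f$. If $s$ reverses orientation, then $\tilde sf\tilde s^{-1}$ is a lift of $z^{-2}$ with translation number $k$ on the bottom line, and it equals $f^{-1}$.

Let $\varphi$ be a homeomorphism of $\wt A$ with no fixed points which preserves each boundary line. Define $I(\varphi)$ to be the total change in the argument of the vector $\varphi(v)-v$ as $v$ moves along a path from the bottom line to the top line. This vector is horizontal on the boundary, so $I(\varphi)$ lies in $\pi\Z$ and does not depend on the path. Directly from the definition,
\[ I(\varphi^{-1})=I(\varphi),\qquad I(r_\pm\varphi r_\pm^{-1})=-I(\varphi). \]
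Since $I$ is constant in continuous families, and $\tilde s$ is isotopic to $r_+$ or $r_-$, we also have $I(\tilde s\varphi\tilde s^{-1})=-I(\varphi)$.

If $f$ had no fixed points, it would follow that $I(f)=-I(f)$. But $f$ moves the two boundary lines in opposite directions, so $I(f)$ is an odd multiple of $\pi$.
\end{proof}

\subsection{An inequality for flat bundles}
Let $\sigma$ be an essential simple closed curve in $S_g$, represented by $t\in\pi_1(S_g)$. Fix a hyperbolic metric. Removing the two fixed points of $t$ from the closed disk $\Hy^2\cup\partial\Hy^2$ leaves a strip, which we identify with $\wt A$ so that $t$ acts as $T$.

A homeomorphism of $S_g$ preserving the unoriented isotopy class of $\sigma$ has a lift to $\Hy^2$ which normalizes $\langle t\rangle$. This lift is unique up to powers of $t$. It extends to the closed disk, with boundary values depending only on the induced automorphism of $\pi_1(S_g)$. In this way the group of all such homeomorphisms acts on $A$.

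Let $\Sigma$ be a closed oriented surface of genus $h\geq1$, and suppose that $\Gamma=\pi_1(\Sigma)$ acts on $S_g$ preserving orientation and the oriented isotopy class of $\sigma$. The associated surface bundle $E\to\Sigma$ contains a circle bundle with fibre $\sigma$. Its Euler number $e_\sigma$ depends only on the mapping classes.

Up to sign, $e_\sigma$ is the Euler number of the action of $\Gamma$ on $A$. Indeed, the extension of $\Gamma$ formed by all lifts to $\Hy^2$ is $\pi_1(E)$. The centralizer of $t$ in this group is, on the one hand, the extension formed by all lifts to $\wt A$, and on the other hand the fundamental group of the circle bundle.

\begin{theorem}\label{thm:flat}
In this situation, let $z$ be a homeomorphism of $S_g$ which commutes with the action of $\Gamma$ and is isotopic to an odd power of the Dehn twist $T_\sigma$. Let $s$ be a homeomorphism of $S_g$ which reverses the isotopy class of $\sigma$. Assume that $szs^{-1}=z$ if $s$ preserves orientation, and that $szs^{-1}=z^{-1}$ otherwise. Then
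\[ |e_\sigma|\leq h-1. \]
\end{theorem}

\begin{proof}
Say $z$ is isotopic to $T_\sigma^k$. Its action on $\partial A$ can be computed from the standard twist supported in a collar of $\sigma$. The preimage in $\Hy^2$ of the complement of the collar has two components adjacent to the collar of the axis of $t$. One lift of the twist is the identity on the first component, and agrees with $t^{\pm k}$ on the second. These components have limit points on the bottom and top lines respectively. So $z$ has a lift $\tilde z$ with translation numbers $0$ and $\pm k$ on the two lines.

By Lemma~\ref{lem:periodic}, there is $x\in\wt A$ with $\tilde z^2(x)=T^{\pm k}(x)$. Since $k$ is odd, Theorem~\ref{thm:MW} applies with $q=2$ and gives $2|e_\sigma|\leq 2h-2$.
\end{proof}

\subsection{The bundles}
Let $\Sigma$ be the orientation double cover of $N$. It has genus $h=g-1\geq2$, and its deck transformation $\iota$ is a free orientation-reversing involution.

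For $x\in\Sigma$, replace the two points $x$ and $\iota x$ by their circles of tangent directions, and glue these circles together by $d\iota$. Because $\iota$ reverses orientation, the result $S_x$ is a closed oriented surface of genus $g$. The glued circle is a non-separating curve $\sigma_x$, which we orient as the circle of directions at $x$. The surfaces $S_x$ form a bundle $E\to\Sigma$. The curves $\sigma_x$ form the unit tangent bundle of $\Sigma$, and therefore
\begin{equation}\label{eq:maximal}
|e_\sigma|=2h-2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The surfaces $S_x$ and $S_{\iota x}$ are the same oriented surface, while $\sigma_x$ and $\sigma_{\iota x}$ are the same curve with opposite orientations. So $E$ descends to an oriented bundle over $N$. Its monodromy $\rho_+$ preserves $\sigma$, and reverses $\sigma$ exactly on the elements outside $\Gamma=\pi_1(\Sigma)$. The image of $\rho_+$ commutes with $T_\sigma$. Sending the generator of $\Z$ to $T_\sigma$, we obtain a homomorphism
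\[ \pi_1(N\times S^1)=\pi_1(N)\times\Z\longrightarrow\Mod(S_g). \]
This is the monodromy of the bundle in (a).

For (b), identify $S_x$ with $S_{\iota x}$ by the map which $\iota$ induces on the blown-up surfaces. This gives a second bundle over $N$, whose monodromy $\rho_-$ agrees with $\rho_+$ on $\Gamma$. Each element outside $\Gamma$ now reverses both $\sigma$ and the orientation of $S_g$, and hence conjugates $T_\sigma$ to its inverse. Let $M$ be the quotient of $\Sigma\times S^1$ by the involution $(x,\theta)\mapsto(\iota x,-\theta)$. It is a closed orientable $3$-manifold, and $\pi_1(M)=\Z\rtimes\pi_1(N)$, where the elements outside $\Gamma$ invert $\Z$. Thus $\rho_-$ extends to $\pi_1(M)$ by sending the generator of $\Z$ to $T_\sigma$. This is the monodromy of the bundle in (b).

Suppose that either monodromy lifts to $\Homeo(S_g)$. Let $z$ be the image of the generator of $\Z$, and let $s$ be the image of an element of $\pi_1(N)-\Gamma$. These satisfy the hypotheses of Theorem~\ref{thm:flat}. Together with \eqref{eq:maximal} this gives $2h-2\leq h-1$, which is false since $h\geq2$.
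\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroup}]
We check that the monodromy in (a) is injective. If $(\gamma,j)$ lies in its kernel, then $\gamma$ preserves the orientation of $\sigma$, so $\gamma\in\Gamma$. Cut along $\sigma$, collapse the two boundary circles to the marked points $x$ and $\iota x$, and forget $\iota x$. This kills $T_\sigma$, and turns $\rho_+(\gamma)$ into the mapping class of $\Sigma$ which pushes $x$ along $\gamma$. By the Birman exact sequence \cite[Section~4.2]{FM} we get $\gamma=1$. Then $T_\sigma^j$ is trivial, and so $j=0$.
\end{proof}

\subsection{The case without periodic points}\label{sec:noperiodic}
We end by testing the hypotheses of Theorem~\ref{thm:MW}. The bound is attained whenever $h\geq 2$ and $q$ divides $2h-2$. In that case a Fuchsian action lifts to the $q$-fold cover of the circle, where it has Euler number $\pm(2h-2)/q$ and commutes with the rotation by $p/q$. Its product with an interval is the required example.

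On the other hand, twisting alone does not improve the classical inequality. Take any orientation-preserving action of $\Gamma$ on the circle, and let the lifts of its elements act diagonally on $\R^2$. Then $T(u,v)=(u+1,v+1)$, and the action commutes with
\[ \tilde z(u,v)=(u,v+1). \]
Use the coordinates $x=\max(u,v)$ and $y=v-u$. A lift $\tilde a$ sends $x$ to $\tilde a(x)$ and changes $y$ by less than $1$. The map $\tilde z$ adds $1$ to $y$; it fixes $x$ when $y\leq-1$ and adds $1$ to $x$ when $y\geq0$. So all of these maps extend to the strip $\R\times[-\infty,\infty]$.

We obtain an action of $\Gamma\times\Z$ on the closed annulus in which $z$ is a Dehn twist fixing the boundary pointwise, while $\Gamma$ has the Euler number that we started with. There are no periodic points of $z$ in the interior. This is the behaviour that Lemma~\ref{lem:periodic} excludes. It also explains why our argument does not apply to the pullback of the bundles to $\Sigma\times S^1$.

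\end{document}
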